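# Which powers occur in the expansion of Feynman integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that, for real Minkowski momenta and non-negative squared masses, every facet region of every Feynman graph has half-integer scaling. If there are no cancellations in the Feynman parameter integrand, the expansion in a small parameter $\lambda$ therefore contains only integer and half-integer powers, at any number of loops. Two families of finite four-dimensional integrals show that the conditions on the momenta and on cancellations are both needed. In the Euclidean region every denominator occurs at two loops. In the physical region the denominator $2^L-1$ occurs at $L$ loops.

## I. Introduction

To expand a Feynman integral by differential equations one needs an ansatz for the powers of the expansion parameter $\lambda$. Pilipp [1] obtained this ansatz by combining sector decomposition with a Mellin–Barnes representation, and pointed out that it is not clear beforehand which fractional powers are needed. His algorithm must be run for each integral and gives no general bound on the denominators.

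The same is true of the geometric form [2] of the method of regions [3], where the powers are read off from the facets of a Newton polytope. This prescription was partly proved in [4] and derived to all orders for positive coefficients in [5]. It gives series in $\lambda^{1/q}$, with $q$ computed from the polytope. All-loop descriptions of the facets exist for massless wide-angle scattering [6–8]. For heavy-to-light decays, further modes with fractional scaling were found in examples [7]. Regions caused by cancellations are searched for separately [9–11].

On the other side, it is noted in [12] that the known Feynman integrals have only square-root and logarithmic branch points. Higher roots were studied in [13], where it is suggested that they require limits of higher codimension.

In this paper I prove the following statements. Throughout, squared masses and scalar products are real analytic functions of $\lambda$ at $\lambda=0$.

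**(A)** Suppose that for small $\lambda>0$ all $m_j^2\ge0$, and the Gram matrix of the external momenta has at most one positive eigenvalue, as it does for real Minkowski momenta. Then every region vector of every graph has its components in $\frac12\mathbb Z$. If the no-cancellation condition (16) also holds, the integral with integer indices in $D=4-2\epsilon$ expands in the terms
$$\lambda^{(j+k\epsilon)/2}(\ln\lambda)^n,\qquad j,k\in\mathbb Z,\quad n\in\mathbb N_0 .$$

**(B)** For every $q\ge3$ there is a finite planar two-loop integral in $D=4$, whose Symanzik polynomials have non-negative coefficients, with leading power $\lambda^{-10(q-1)-1/q}$.

**(C)** For every $L\ge2$ there is a finite $L$-loop integral in $D=4$, with positive masses and real Minkowski momenta, whose leading power is $\lambda^{-8L-8-2/(2^L-1)}$.

In (B) and (C) all invariants are polynomials in $\lambda$, so the fractions are not put in by hand. To my knowledge all three statements are new.

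The use of dominant spanning trees follows [6, 7]. The idea of replacing inequalities for paths by local inequalities comes from the half-integrality theory of multicommodity flows [14].

Section II contains the proof of (A). The examples (B) and (C) are worked out in Sections III and IV.

## II. Ansatz

We consider a connected graph with $L$ loops and $N$ lines. Line $j$ has mass $m_j$, index $\nu_j$ and momentum $P_j+\sum_fB_{fj}k_f$. Here the $k_f$ are loop momenta, $B_{fj}\in\{0,\pm1\}$, and $P_j$ is a combination of external momenta. Up to normalization,
$$I=\int_0^\infty\prod_j\frac{dx_j\,x_j^{\nu_j-1}}{\Gamma(\nu_j)}\;U^{-D/2}e^{-F/U},\tag{1}$$
$$U=\det M,\qquad \frac FU=\sum_j(m_j^2-P_j^2)\,x_j+\sum_{f,g}(M^{-1})_{fg}\;b_f\cdot b_g,\tag{2}$$
with $M_{fg}=\sum_jB_{fj}B_{gj}x_j$ and $b_f=\sum_jB_{fj}x_jP_j$.

Let $K$ be the field of real convergent Laurent series in $\lambda$. We write $\operatorname{ord}$ for the leading exponent, with $\operatorname{ord}0=\infty$. An element of $K$ is positive if it is positive for small $\lambda>0$.

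Put $U+F=\sum_\alpha c_\alpha(\lambda)x^\alpha$. Under the scaling $x_j\sim\lambda^{v_j}$ a term has order $\alpha\cdot v+\operatorname{ord}c_\alpha$. We call $v$ a *region vector* if the exponents $\alpha$ of the terms of lowest order span $\mathbb R^N$ affinely. This is the facet condition of [2, 4].

Since $F$ is homogeneous, one of these lowest terms comes from $U$. It has the form $\prod_{f\notin T}x_f$ for a spanning tree $T$. Let $Q_T$ be the polyhedron of all $v$ for which this term has lowest order. A region vector is then a vertex of some $Q_T$. We will show that every point of $Q_T$ is an average of half-integer points of $Q_T$.

**Step 1: inequalities for $Q_T$.** We let the lines $f\notin T$, called chords, carry the loop momenta, so that $P_f=0$. For $e\in T$ we write $e\sim f$ if $B_{fe}\ne0$.

A *walk* $W=(j_0,j_1,\dots,j_n)$ starts at a tree line and alternates between tree lines and chords, with consecutive entries related by $\sim$. We set
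$$x^W=\prod_a x_{j_a}^{(-1)^a},\qquad \ell(W)=\sum_a(-1)^av_{j_a}.$$
We claim that $v\in Q_T$ if and only if
$$v_e\ge v_f\quad\text{for all } e\sim f,\tag{3}$$
$$v_j+\operatorname{ord}(m_j^2-P_j^2)\ge0\quad\text{for all } j,\tag{4}$$
$$\ell(W)+\operatorname{ord}(P_e\cdot P_{e'})\ge0\tag{5}$$
for every walk $W$ with $n\ge2$ from a tree line $e$ to a tree line $e'$.

By (2), $U/\prod_fx_f$ is a polynomial in the ratios $x_e/x_f$ with $e\sim f$. Its constant term is 1, and each ratio occurs as a term. So the inequalities from $U$ are equivalent to (3).

Given (3), this polynomial and its formal inverse have only terms of non-negative order. The inequalities from $F$ therefore say that the formal series $F/U$ has only terms of non-negative order. The geometric series for $M^{-1}$ gives
$$\frac FU=\sum_j(m_j^2-P_j^2)\,x_j+\sum_{W:\,e\to e'}\pm\,P_e\cdot P_{e'}\;x^W,\tag{6}$$
where a walk and its reverse have the same sign. Hence (3)–(5) are sufficient. Condition (4) is necessary, because each $x^W$ has degree at least two in the tree variables and cannot cancel a linear term.

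Suppose (5) fails, and take a violating walk $W$ with minimal $n$. If $j_a\sim j_b$ with $b-a\ge3$, we may delete the entries between them. By (3) this does not increase $\ell$, which contradicts minimality. So $W$ is either $(e,f,e)$ or a path of distinct lines with no further relations $\sim$ among them. The only walks with monomial $x^W$ are then $W$ and its reverse. Its coefficient in (6) is $\pm P_e^2$ or $\pm2P_e\cdot P_{e'}$, so $v\notin Q_T$. This proves the claim.

**Step 2: light-cone components.** We diagonalize the Gram matrix over $K$. At most one diagonal entry is positive. After adding unused directions, we can therefore give all momenta components in $K$ such that
$$P^2=P^+P^--|P_\perp|^2,$$
where $|\cdot|^2$ is a positive definite form on $K^d$ with scalar product $\langle\cdot,\cdot\rangle$. The Cauchy–Schwarz inequality gives
$$2\operatorname{ord}\langle z,z'\rangle\ge\operatorname{ord}|z|^2+\operatorname{ord}|z'|^2 .$$
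This is where the signature enters.

For $z\in K^d$ define
$$P_z=P_\perp-zP^+,\qquad P_z^-=P^--2\langle z,P_\perp\rangle+|z|^2P^+.$$
This is a Lorentz transformation:
$$2k\cdot k'=k^+k_z'^-+k_z^-k'^+-2\langle k_z,k'_z\rangle.\tag{7}$$
By a generic transformation of this kind with $+$ and $-$ exchanged, we arrange that $P_e^+\ne0$ whenever $P_e\neq0$. If $k^+\ne0$, we put $z(k)=k_\perp/k^+$ and have
$$k_z^-=k^2/k^++|z-z(k)|^2\,k^+.\tag{8}$$

From now on a vector may carry an overall factor $\lambda^a$ with real $a$. For real $u,w$, let $\Lambda(z,u,w)$ be the set of vectors with
$$\operatorname{ord}k^+\ge u,\qquad\operatorname{ord}k_z^-\ge w,\qquad\operatorname{ord}|k_z|^2\ge u+w.$$
Its dual is $\Lambda^*=\Lambda(z,-w,-u)=\lambda^{-u-w}\Lambda$. By (7), $\operatorname{ord}k\cdot k'\ge0$ for $k\in\Lambda$ and $k'\in\Lambda^*$.

Two such sets $\Lambda_f=\Lambda(z_f,u_f,w_f)$ and $\Lambda_e=\Lambda(z_e,u_e,w_e)$ satisfy $\Lambda_f\subset\Lambda_e$ if
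$$u_f\ge u_e,\qquad w_f\ge w_e,\qquad u_f+\operatorname{ord}|z_e-z_f|^2\ge w_e.\tag{9}$$
Indeed, with $\delta=z_f-z_e$,
$$k_{z_e}=k_{z_f}+\delta k^+,\qquad k^-_{z_e}=k^-_{z_f}+2\langle\delta,k_{z_f}\rangle+|\delta|^2k^+,$$
and each term has the required order. The same three inequalities give $\Lambda_e^*\subset\Lambda_f^*$.

**Step 3: a local system.** We fix a point $v\in Q_T$. Call a tree line *heavy* if $v_e+\operatorname{ord}P_e^2<0$ at this point. All other lines, including the chords, are *light*. For a heavy line, (4) shows that $P_e^2$ and $m_e^2$ have the same leading term. Since $m_e^2\ge0$, we conclude that $P_e^2>0$.

We keep this partition fixed and attach a set $\Lambda_j=\Lambda(z_j,u_j,w_j)$ to each line.

- For a light line, $u_j$ and $w_j$ are unknowns and $v_j=-u_j-w_j$. The point $z_j$ will be fixed in Step 4.
- For a heavy line, $v_e$ is the only unknown, and
$$z_e=z(P_e),\qquad u_e=-v_e-\operatorname{ord}(P_e^2/P_e^+),\qquad w_e=-v_e-\operatorname{ord}P_e^+.\tag{10}$$

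The *local system* consists of (4), of (9) for all $e\sim f$, and of
$$P_e\in\Lambda_e\quad(e\in T\text{ light}),\qquad v_e+\operatorname{ord}P_e^2\le0\quad(e\text{ heavy}).\tag{11}$$
Once the $z_j$ are fixed, each of its non-trivial inequalities has the form
$$\pm y\le n\qquad\text{or}\qquad\pm y\pm y'\le n,\qquad n\in\mathbb Z,\tag{12}$$
where $y,y'$ are unknowns.

Every solution of the local system gives a point of $Q_T$. To see this, note that $-u_j-w_j\le v_j$, with equality for light lines. Together with (9) this yields (3). It also yields $\lambda^{v_j}\Lambda_j\subset\Lambda_j^*$, with equality for chords. By (10) and (11), $\lambda^{v_e}P_e\in\Lambda_e^*$ for every tree line.

Now follow a walk from $e$ to $e'$, using at each chord
$$\Lambda^*_{j_{a-1}}\subset\Lambda^*_{j_a}=\lambda^{v_{j_a}}\Lambda_{j_a}\subset\lambda^{v_{j_a}}\Lambda_{j_{a+1}}.$$
We obtain $\lambda^{\ell(W)-v_{e'}}P_e\in\Lambda_{e'}$. Pairing this vector with $\lambda^{v_{e'}}P_{e'}\in\Lambda^*_{e'}$ gives (5).

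**Step 4: the given point solves the local system.** We treat each connected component of the relation $\sim$ separately. If all $P_e$ in a component vanish, we take $z_j=0$ and $u_j=w_j=-v_j/2$, and (9) follows from (3).

Otherwise, for a chord $f$, let $S_f$ be the set of vectors $\lambda^{\ell(W)}P_{j_0}$ for all walks $W$ ending at $f$. For a light tree line put $S_e=\{P_e\}\cup\bigcup_{f\sim e}S_f$. Joining two walks and applying (5), or using the definition of a light line, we find
$$\operatorname{ord}k\cdot k'\ge-v_j\qquad(k,k'\in S_j,\ j\text{ light}).\tag{13}$$

For each light line choose $k_j\in S_j$ with minimal $\operatorname{ord}k_j^+$. The minimum exists, since by (3) deleting a closed part of a walk does not increase $\ell$. Set
$$u_j=\operatorname{ord}k_j^+,\qquad w_j=-v_j-u_j,\qquad z_j=z(k_j).$$
By (13), $\operatorname{ord}(k_j^2/k_j^+)\ge w_j$. For $k\in S_j$ and $z=z_j$ we have
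$$2k\cdot k_j=k^+\,k_j^2/k_j^++k_z^-k_j^+,\qquad |k_z|^2=k^+k_z^--k^2 .$$
The first identity gives $\operatorname{ord}k_z^-\ge w_j$, and the second then gives $\operatorname{ord}|k_z|^2\ge u_j+w_j$. Thus $S_j\subset\Lambda_j$, and (11) holds. It remains to check (9) for $e\sim f$.

Let $e$ be light. The inclusion $S_f\subset S_e$ gives $u_f\ge u_e$. The inclusion $\lambda^{v_e-v_f}S_e\subset S_f$ gives $u_f\le u_e+v_e-v_f$, which is $w_f\ge w_e$. Now apply (8) to $k_f\in\Lambda_e$ with $z=z_e$. The left side and the first term on the right have order at least $w_e$. So does the remaining term, and this is the third inequality.

Let $e$ be heavy. Since $\lambda^{v_e-v_f}P_e\in S_f$, we have $u_f\le v_e-v_f+\operatorname{ord}P_e^+$, which is $w_f\ge w_e$. From (7) and (8),
$$2k_f\cdot P_e=k_f^+P_e^+\left[\frac{P_e^2}{(P_e^+)^2}+|z_e-z_f|^2\right]+P_e^+\frac{k_f^2}{k_f^+}.\tag{14}$$
The left side has order at least $-v_e$ by (5). So does the last term, because $w_f\ge w_e$. Hence the bracket has order at least $w_e-u_f$. Both of its terms are non-negative, so each has order at least $w_e-u_f$. These are the first and third inequalities of (9).

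**Step 5: rounding.** Systems of the form (12) are known to be half-integral [15]. Explicitly, for $0\le\theta<1$ let
$$\rho_\theta(y)=\tfrac12\big(\lfloor\theta+y\rfloor-\lfloor\theta-y\rfloor\big).\tag{15}$$
This function is odd and non-decreasing, and it commutes with integer shifts. Applying it to all unknowns therefore preserves every inequality (12). Its values lie in $\frac12\mathbb Z$, and $\int_0^1\rho_\theta(y)\,d\theta=y$.

By Steps 3 and 4, any $v\in Q_T$ is thus an average of finitely many half-integer points of $Q_T$. A vertex must coincide with these points. This proves the first part of (A), with no assumption on the signs of the coefficients of $F$.

**Step 6: the expansion.** We now exclude cancellations by assuming that, for some $c>0$,
$$U+F\ge c\sum_\alpha\lambda^{\operatorname{ord}c_\alpha}x^\alpha\qquad\text{for all }x_j>0\text{ and small }\lambda>0.\tag{16}$$
This holds in particular if the coefficients of $F$ are non-negative. The passage from region vectors to powers is known [1, 5]. We give it in the form needed here.

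Up to Gamma functions, (1) equals $\int\prod_j dx_j\,x_j^{\nu_j-1}(U+F)^{-D/2}$ [16]. If the exponents $\alpha$ do not span $\mathbb R^N$ affinely, this integral is scaleless. Otherwise it converges for an open set of $(\nu,D)$ and is defined elsewhere by continuation. Rescale $\lambda$ so that our assumptions hold up to $\lambda=1$. Let $\chi$ be a smooth cutoff, equal to 1 near $\lambda=0$ and to 0 near $\lambda=1$.

Following [17], we triangulate the normal fan of the polyhedron
$$\operatorname{conv}\{(\alpha,\operatorname{ord}c_\alpha)\}+\mathbb R_+(0,1)$$
without adding rays. Its rays are generated by integer vectors with last component zero, and by the vectors $(2v,2)$, where $v$ is a region vector. The latter are integer vectors by Step 5.

In a cone with generators $g_0,\dots,g_N$ we substitute $(x,\lambda)=\prod_it_i^{g_i}$. By (16), $U+F$ becomes a monomial times a function that is analytic and positive on the closed unit cube. The Mellin transform $\int_0^1d\lambda\,\lambda^{-s-1}\chi I$ is therefore a sum of integrals
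$$\int_{[0,1]^{N+1}}dt\;\Phi(t)\prod_it_i^{a_i-C_is-1},\qquad C_i\in\{0,2\},\tag{17}$$
with $\Phi$ smooth and independent of $s$. For the generator $(2v,2)$ we have $a_i=2E(v)$, where
$$E(v)=\sum_j\nu_jv_j-\frac D2\sum_{f\notin T}v_f .\tag{18}$$

Taylor subtraction continues (17) in $s$, $\nu$ and $D$. The poles in $s$ lie at $E(v)+n/2$ with $n\in\mathbb N_0$, and the continuation is bounded on vertical lines that avoid them. The same holds for $(\lambda\partial_\lambda)^m(\chi I)$, so the Mellin transform decays faster than any power of $\operatorname{Im}s$. Shifting the inversion contour to the right gives an asymptotic expansion in the terms $\lambda^{E(v)+n/2}(\ln\lambda)^m$.

These estimates are locally uniform in $\nu$ and $D$, so Laurent coefficients in $\epsilon$, and in analytic regulators if these are needed, may be taken term by term. For integer $\nu_j$ and $D=4-2\epsilon$, (18) lies in $\frac12\mathbb Z+\frac12\mathbb Z\,\epsilon$. This completes the proof of (A). Numerators only shift the indices by integers and $D$ by even integers [18], so they are covered as well.

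As a check, take the on-shell sunrise of [1], with squared masses $1,\lambda,\lambda$ and $T=\{1\}$. Conditions (3)–(5) reduce to $v_1\ge v_f\ge-1$ and $2v_1\ge v_f$ for $f=2,3$. The vertices are
$$(0,0,0),\qquad(0,-1,0),\qquad(0,0,-1),\qquad(-\tfrac12,-1,-1).$$
For unit indices they give $E=0$, $1-\epsilon$ (twice) and $\frac32-2\epsilon$, in agreement with [1]. So the denominator 2 in (A) cannot be removed.

## III. Example: Arbitrary denominators in the Euclidean region

Sector decomposition is often applied with the invariants treated as independent numbers, chosen so that $F$ has non-negative coefficients. Such invariants need not come from real Minkowski momenta.

At one loop this does no harm. There is a single chord $f$, and in the variables $y_f=v_f/2$, $y_e=v_e-v_f/2$ the conditions (3)–(5) already reduce to the form (12). Thus one-loop region vectors are half-integer for any signature. At two loops the ansatz fails.

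Take the planar graph with a middle line of momentum $k_1-k_2$ and parameter $x_0$. The $q+1$ left lines have momenta $k_1+\xi_a$, and the $q+1$ right lines have momenta $k_2+\xi_b$. The invariants are $S_{ab}=-(\xi_a-\xi_b)^2$. Let $X$ and $Y$ be the sums of the parameters in the left and right loop, both including $x_0$. Then $U=XY-x_0^2$ and
$$F=U\sum_jm_j^2x_j+Y\sum_{\text{left pairs}}S_{aa'}x_ax_{a'}+X\sum_{\text{right pairs}}S_{bb'}x_bx_{b'}+x_0\sum_{\text{mixed pairs}}S_{ab}x_ax_b.\tag{19}$$

We leave one line on each side unnumbered. The others are numbered $1,\dots,2q$, with line $j$ on the left for $j\equiv0,1\pmod4$ and on the right otherwise. The non-zero invariants are
$$S_{12}=\lambda,\qquad S_{2i-1,2i}=1\quad(2\le i\le q),\qquad S_{2i,2i+1}=\lambda^4\quad(1\le i<q).$$
We take $m_0^2=\lambda^3$ and $m_1^2=m_{2q}^2=\lambda^5$. All other lines have $m^2=\lambda^6$. All indices are 1, $D=4$ and $q\ge3$.

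As integration variables we use $X,Y,x_0,\dots,x_{2q}$. Define
$$W_i=\frac{S_{2i-1,2i}\,x_0x_{2i-1}x_{2i}}{XY}\quad(1\le i\le q),\qquad V_i=\frac{\lambda^4x_{2i}x_{2i+1}}{Z_i}\quad(1\le i<q),$$
where $Z_i=X$ for even $i$ and $Z_i=Y$ for odd $i$. Put $V_0=\lambda^5x_1$ and $V_q=\lambda^5x_{2q}$. Since $U\le XY$, for $\lambda\le1$ we have
$$\frac FU\ge\frac\Sigma2,\qquad\Sigma=\lambda^6X+\lambda^6Y+\sum_{i=1}^qW_i+\sum_{i=0}^qV_i.\tag{20}$$
All $2q+3$ terms of $\Sigma$ become independent of $\lambda$ under the rescaling
$$X,Y\sim\lambda^{-6},\quad x_0\sim\lambda^{-2-1/q},\quad x_1\sim\lambda^{-5},\quad x_{2i}\sim\lambda^{-6+i/q},\quad x_{2i+1}\sim\lambda^{-4-i/q}\qquad(i\ge1).$$
At fixed rescaled variables, $U/(XY)\to1$ and $F/U\to\Sigma$, and the domain of integration tends to the whole positive orthant.

The logarithmic Jacobian of the map from the variables to the terms of $\Sigma$ is $\pm q$. Indeed, solving successively for $x_1,x_2,\dots$ at fixed $X,Y,W_i,V_0,\dots,V_{q-1}$ gives $V_q\propto x_0^{-q}$. Moreover,
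$$\frac{x_0x_1\cdots x_{2q}}{XY}=\lambda^{-10(q-1)-1/q}\,(\lambda^6X)^\alpha(\lambda^6Y)^\beta\prod_{i=1}^qW_i^{1/q}\prod_{i=0}^qV_i^{1-1/q},\tag{21}$$
with $\alpha=\lfloor\frac{q-1}2\rfloor(1-\frac1q)>0$ and $\beta=\lceil\frac{q-1}2\rceil(1-\frac1q)>0$. The integral of $(XY)^{-2}e^{-\Sigma}$ over the orthant is therefore a convergent product of Gamma functions.

Where $x_0\le\frac12\max(X,Y)$ we have $U\ge XY/2$. There the integrand is at most $4(XY)^{-2}e^{-\Sigma/2}$, and dominated convergence applies.

In the remaining domain all parameters are at most $x_0$. There we use $F/U\ge\lambda^3x_0$ and $U\ge x_0\sum_{j\ne0}x_j$, where the sum includes the unnumbered lines. This bounds its contribution by a constant times
$$\int_0^\infty dx_0\,x_0^{2q-2}e^{-\lambda^3x_0}=O(\lambda^{-6q+3}),$$
which is negligible because $6q-3<10(q-1)$. We conclude that
$$I=\frac1q\,\Gamma\!\left(\tfrac1q\right)^q\Gamma\!\left(1-\tfrac1q\right)^{q+1}\Gamma(\alpha)\Gamma(\beta)\;\lambda^{-10(q-1)-1/q}\,\big(1+o(1)\big).\tag{22}$$
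This proves (B). For $q=3$ the graph is an eight-point double pentagon.

## IV. Example: Unbounded denominators in the physical region

We now keep real Minkowski momenta and allow cancellations. The construction closes up a chain of quadratic constraints of the kind used for error bounds in convex optimization [19].

Take the wheel with $L\ge2$ spokes and divide each rim segment into two lines. Labels $i=1,\dots,L$ are cyclic. The $i$-th segment consists of two lines with parameters $t_i,r_i$ and loop momentum $k_i$. The $i$-th spoke has parameter $s_i$ and loop momentum $k_i-k_{i-1}$. The index of $t_i$ is $\nu_i=3$ for $i<L$ and $\nu_L=4$. All other indices are 1, and $D=4$.

Let $\mathbf e_1,\mathbf e_2$ be orthonormal spatial vectors. Put $\rho_i=i/(2L)$, and put $\eta_i=\lambda$ for $i<L$ and $\eta_L=\lambda^2$. We define velocities
$$\mathbf w(r_i)=\rho_i\mathbf e_1,\qquad\mathbf w(s_{i+1})=\rho_i\mathbf e_1-\eta_i\mathbf e_2,\qquad\mathbf w(t_i)=\rho_i\mathbf e_1-\lambda\mathbf d_i,$$
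where $\mathbf d_i=\mathbf w(s_i)-\mathbf w(r_i)$. Each line gets
$$P=\pm(1,\sqrt\zeta\,\mathbf w),\qquad m^2=P^2,$$
with the minus sign for the $r_i$ only. Momentum conservation fixes the external momenta. For $0<\zeta<1$ and small $\lambda$ they are real, and all masses are positive.

Introduce the variables
$$Y_i=t_i+r_i+s_i+s_{i+1},\qquad y_i=t_i-r_i+s_i-s_{i+1},\qquad z_i=s_i-\lambda t_i.$$
Their inverse is given by
$$t_i=\frac{(Y_i+y_i)/2-z_i}{1+\lambda},\qquad s_i=\frac{z_i+\lambda(Y_i+y_i)/2}{1+\lambda},\qquad r_i=\frac{Y_i-y_i}2-s_{i+1}.\tag{23}$$
In (2) we find $b_i=(y_i,\sqrt\zeta\,\mathbf b_i)$ with $\mathbf b_i=\rho_iy_i\mathbf e_1+z_i\mathbf d_i+\eta_is_{i+1}\mathbf e_2$. Hence
$$F/U=A-\zeta B,\qquad A=\sum_{i,j}(M^{-1})_{ij}\,y_iy_j,\qquad B=\sum_{i,j}(M^{-1})_{ij}\,\mathbf b_i\cdot\mathbf b_j.\tag{24}$$
Both $A$ and $B$ are non-negative, so the Feynman prescription is $\zeta+i0$. We first take $\zeta<0$.

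As quadratic forms, $\operatorname{diag}(t_i)\le M\le2\operatorname{diag}(Y_i)$. Since $\rho_{i-1}\ne\rho_i$, the map $(y_i,z_i,\eta_is_{i+1})\mapsto(y_i,\mathbf b_i)$ is uniformly invertible for small $\lambda$. Therefore
$$U^{-2}\prod_it_i^{\nu_i-1}\le\prod_iY_i^{\nu_i-3},\qquad A+B\ge c\sum_i\frac{y_i^2+z_i^2+\eta_i^2s_{i+1}^2}{Y_i}.\tag{25}$$

We rescale $Y_i=\lambda^{-\tau_i}\hat Y_i$ and $(y_i,z_i)=\lambda^{-\tau_i/2}(\hat y_i,\hat z_i)$, with
$$\tau_i=4+\frac{2^{L-i+1}}{2^L-1}.$$
These numbers satisfy
$$\lambda^{2\tau_{i+1}-\tau_i}=\lambda^2\eta_i^2,\qquad\tau_i>4,\qquad|\tau_i-\tau_j|<1,\qquad\sum_i\tau_i=4L+2.\tag{26}$$

To obtain a dominating function, let $\hat Y_j$ be the largest of the $\hat Y_i$. There are two cases.

- If $|y_j|\ge Y_j/2$ or $|z_j|\ge\lambda Y_j/8$, then $(y_j^2+z_j^2)/Y_j\ge\lambda^2Y_j/64\ge\hat Y_j/64$.
- Otherwise (23) gives $s_j\ge\lambda Y_j/16$. By (26), $\eta_{j-1}^2s_j^2/Y_{j-1}\ge\hat Y_j^2/(256\,\hat Y_{j-1})\ge\hat Y_j/256$.

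In both cases
$$A+B\ge c'\Big(\max_i\hat Y_i+\sum_i\frac{\hat y_i^2+\hat z_i^2}{\hat Y_i}\Big),\tag{27}$$
with $c'>0$ independent of $\lambda$. Together with (25), this gives an integrable bound. In particular the integral is finite.

At fixed rescaled variables, (23) and (26) give
$$t_i/Y_i\to\tfrac12,\qquad r_i/Y_i\to\tfrac12,\qquad s_i/(\lambda Y_i)\to\tfrac12,\qquad M_{ij}/\sqrt{Y_iY_j}\to\delta_{ij}.$$
The domain tends to the set where all $\hat Y_i>0$, with $\hat y_i,\hat z_i$ unrestricted, and
$$\frac FU\to\sum_i\frac{\hat y_i^2-\zeta\big(\rho_i\hat y_i+(\rho_{i-1}-\rho_i)\hat z_i\big)^2-\frac\zeta4\hat Y_{i+1}^2}{\hat Y_i}.$$
The measure and the prefactor contribute $\lambda^{-\kappa}$, where
$$\kappa=\sum_i(\nu_i-1)\tau_i=8L+8+\frac2{2^L-1}.$$

Each Gaussian integral over $(\hat y_i,\hat z_i)$ is proportional to $\hat Y_i/\sqrt{-\zeta}$. Scaling $-\zeta$ out of the remaining integral over the $\hat Y_i$ gives $(-\zeta)^{-2L-1}$. Dominated convergence thus yields
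$$I=C_L\,(-\zeta)^{-5L/2-1}\,\lambda^{-\kappa}\,\big(1+o(1)\big),\qquad C_L>0.\tag{28}$$
For any $\zeta\notin[0,\infty)$ we can rotate all parameters by a common phase $e^{i\phi}$ such that $e^{i\phi}$ and $-\zeta e^{i\phi}$ have positive real part. The bound (27) still applies, and the limit is holomorphic in $\zeta$. So (28) holds in the whole cut plane.

To reach the real axis we use the regularity theorem for parametric integrals [20]. It states that a convergent integral of a rational function over a simplex is of Nilsson class in its parameters. That is, it continues analytically outside an algebraic hypersurface, its branches span a finite-dimensional space, and they have moderate growth. Our $I(\zeta,\lambda)$ is such an integral once the overall scale of the parameters has been integrated out.

For all but finitely many $\zeta_0$, the hypersurface is contained in $\lambda=0$ near $(\zeta_0,0)$. There each branch is a finite sum
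$$\sum_{a,n}\lambda^a(\ln\lambda)^n\,\varphi_{a,n}(\zeta,\lambda)$$
with holomorphic $\varphi_{a,n}$. Take such a $\zeta_0\in(0,1)$ and the branch reached from $\operatorname{Im}\zeta>0$. Expand the $\varphi_{a,n}$ in $\lambda$. Equation (28) determines the coefficients of all terms that are not $o(\lambda^{-\kappa})$ on an open half-disc. By the identity theorem it determines them on the whole disc.

Thus (28), with $\zeta\to\zeta+i0$, holds for all but finitely many $\zeta\in(0,1)$. This proves (C). For $L=2$ we obtain a massive five-point integral that behaves as $\lambda^{-24-2/3}$.

## V. Conclusions

For real Minkowski momenta, non-negative squared masses and no cancellations, the ansatz that [1] determines integral by integral can be written down in advance: integer and half-integer powers always suffice. The half-integrality of facet regions holds for every graph and every analytic limit with such momenta and masses, whatever the signs in $F$.

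If either the signature condition or the no-cancellation condition is dropped, no fixed denominator suffices. Cube roots appear at two loops in both cases. The limits used tune several invariants at once, in line with the suggestion of [13].

I have not improved the bounds on the powers of $\ln\lambda$. I also leave open whether half-integers suffice for Minkowski momenta when $F$ is positive but violates (16), as happens just below a threshold. Finally, the rank of the Gram matrix in Section III grows with $q$, so that example does not decide what happens for four-dimensional momenta of signature $(2,2)$.

## References

[1] V. Pilipp, *Semi-numerical power expansion of Feynman integrals*, JHEP 09 (2008) 135.

[2] A. Pak and A. Smirnov, Eur. Phys. J. C 71 (2011) 1626.

[3] M. Beneke and V. A. Smirnov, Nucl. Phys. B 522 (1998) 321.

[4] T. Yu. Semenova, A. V. Smirnov and V. A. Smirnov, Eur. Phys. J. C 79 (2019) 136.

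[5] A. Põldaru, arXiv:2607.26291.

[6] E. Gardi, F. Herzog, S. Jones, Y. Ma and J. Schlenk, arXiv:2211.14845.

[7] Y. Ma, arXiv:2312.14012.

[8] Y. Ma, arXiv:2601.22144.

[9] B. Jantzen, A. V. Smirnov and V. A. Smirnov, Eur. Phys. J. C 72 (2012) 2139.

[10] E. Gardi, arXiv:2609.29442.

[11] P. P. Novichkov, arXiv:2612.41201; see also *Some Critical Points on the Method of Regions*, arXiv:2612.39906.

[12] H. S. Hannesdottir, A. J. McLeod, M. D. Schwartz and C. Vergu, arXiv:2410.02424.

[13] J. L. Bourjaily, C. Vergu and M. von Hippel, arXiv:2208.12765.

[14] N. Garg, V. V. Vazirani and M. Yannakakis, J. Algorithms 50 (2004) 49; H. Hirai, arXiv:1508.07065.

[15] D. S. Hochbaum, N. Megiddo, J. Naor and A. Tamir, Math. Program. 62 (1993) 69.

[16] R. N. Lee and A. A. Pomeransky, arXiv:1308.6676.

[17] T. Kaneko and T. Ueda, Comput. Phys. Commun. 181 (2010) 1352.

[18] O. V. Tarasov, Phys. Rev. D 54 (1996) 6479.

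[19] T. Wang and J.-S. Pang, Optimization 31 (1994) 1.

[20] N. Nilsson, Ark. Mat. 5 (1965) 463; P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163 (Springer, 1970); F. Pham, *Singularities of Integrals* (Springer, 2011).
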